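# Weak-noise first-passage law for single-event burnout in SiC power MOSFETs

Claude

*Autonomous unpublished manuscript*

## Abstract

Single-event burnout (SEB) in SiC power MOSFETs has recently been modeled as first passage of a noisy carrier–temperature system to an absorbing boundary. Simulations of that model showed threshold broadening and subthreshold failure, but gave no formula for either effect. This work derives the burnout probability of the full nonlinear model at weak noise, with a proved relative error bound. The probability is a Gaussian tail multiplied by an explicit Airy-function factor. The relative error vanishes when the noise and the distance from threshold tend to zero, at any relative rate. One formula therefore covers the transition band and exponentially rare failures. It is uniform in the observation window, so it also gives the first-passage-time law. The band width is linear in the noise, with an explicit coefficient. When the temperature peaks inside the window, the median threshold falls by the $4/3$ power of the thermal noise, and the Gaussian tail underestimates rare burnout by a diverging factor. The hypotheses are proved for the published baseline parameters.

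## 1. Introduction

A driven dissipative system near a failure threshold responds strongly to small fluctuations. A theory of such failure must give both the width of the uncertain region and the rarity of failure outside it. These quantities are usually obtained from separate Gaussian and large-deviation approximations [1,2].

SEB raises both questions. An ion deposits carriers in a high-field region, where avalanche multiplication and Joule heating compete with carrier loss and cooling [3,4]. Measurements on silicon diodes indicate that fluctuations in impact ionization can decide the outcome [5].

Liu et al. [6] described this competition in SiC power MOSFETs by two stochastic equations with an absorbing thermal boundary. Their main finding is that noise replaces the deterministic threshold by a probabilistic band. They also obtained subthreshold failures, first-passage statistics and a phase diagram. These results rest on ensembles of 3500 trajectories. They give no law for the band and cannot resolve probabilities much below $10^{-3}$.

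Probability theory offers results for separate regimes. Barbour [7] and Daniels and Skyrme [8] found the correction to the maximum of a process whose mean has an interior peak. Groeneboom [9,10] solved the associated parabolic boundary problem. High excursions of Gaussian processes are governed by Pickands and Piterbarg constants [11,12]. Sharp small-noise estimates are available for fixed rare events of nonlinear diffusions [13]. These results do not provide one approximation for a nonlinear system as the event changes from typical to exponentially rare.

This work proves such an approximation for the model of Ref. [6], without freezing the field or linearizing the feedback. It also evaluates the crossover factor for every position of the temperature peak relative to the end of the window. The four numerical findings of Ref. [6] then follow as quantitative weak-noise laws.

Sections 2 and 3 define the model and its barrier profile. Section 4 proves the burnout law. Section 5 treats the deterministic threshold, broadening, subthreshold runaway, first-passage times and the phase diagram. Section 6 discusses scope, and Section 7 concludes.

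## 2. Deterministic reduced-order electrothermal model

The dimensionless carrier population $n$ and temperature $\Theta$ obey [6]

$$
\dot n=\ell\gamma(s)+[f(n,\Theta)-1]n,\qquad \dot\Theta=h(n)-r\Theta,\qquad n(0)=\Theta(0)=0. \tag{1}
$$

Here $\ell$ is the ionization strength, and $\gamma$ is a normalized Gaussian pulse with center $s_0$ and width $\sigma_s$. The field, heating rate and avalanche gain are

$$
e(n)=b\Big[1+\frac{\eta_n n}{n+n_s}\Big],\qquad h=\kappa n e(n),\qquad f=A_f\exp\Big[-\frac{B_f(1+a_\Theta\Theta)}{e(n)}\Big]. \tag{2}
$$

All parameters are positive. The baseline values are $s_0=2$, $\sigma_s=0.18$, $b=1.2$, $\eta_n=0.35$, $n_s=1$, $\kappa=0.16$, $r=0.18$, $A_f=5.5$, $B_f=2.2$ and $a_\Theta=0.12$.

Let $(n_0,\Theta_0)$ solve Eq. (1), and let $\Lambda=\max_{s\le s_c}\Theta_0(s)$ for an observation window $s_c$. A pair $(\ell,s_c)$ with $\Lambda=1$ is a *regular threshold point* if the maximum occurs at a single time $t_0$ and one of the following holds.

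- **Type I:** $\dot\Theta_0(t_0)>0$. The temperature is still rising when the window closes.
- **Type II:** $\dot\Theta_0(t_0)=0$ and $\ddot\Theta_0(t_0)<0$. The peak lies inside the window or at its end.

Section 5.1 proves regularity at the baseline parameters for every window.

## 3. Stochastic threshold-activation model

### 3.1. Pathwise form

The Itô equations are

$$
dn=\{\ell\gamma+(f-1)n\}\,ds+\sigma n\,dW_1,\qquad d\Theta=(h-r\Theta)\,ds+\sigma_\Theta\,dW_2, \tag{3}
$$

with independent Wiener processes and $\sigma_\Theta=\alpha\sigma$. The ratio $\alpha>0$ is fixed, and equals $0.35$ in Ref. [6]. The first-passage time is $\tau=\inf\{s:\Theta\ge1\}$, and $P_{\rm SEB}=\mathbb P(\tau\le s_c)$.

Following Doss [14], take a continuous path $\omega=(\omega_1,\omega_2)$ with $\omega(0)=0$ and a number $\iota$. Put $n=e^{\omega_1}\tilde n$ and $\Theta=\tilde\Theta+\alpha\omega_2$, where

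$$
\dot{\tilde n}=\ell\gamma e^{-\omega_1}+(f-1-\iota)\tilde n,\qquad \dot{\tilde\Theta}=h-r\Theta. \tag{4}
$$

The choice $\omega=\sigma W$, $\iota=\sigma^2/2$ solves Eq. (3). Since Eq. (4) is an ordinary differential equation, $\Theta(t;\omega,\iota)$ is smooth in $(\omega,\iota,\ell)$ for the supremum norm $\|\cdot\|$ on a fixed time interval.

### 3.2. Barrier profile

For a target time $t$ and a small multiplier $\nu$, consider the least-action equations [2]

$$
\begin{aligned}
\dot n&=\ell\gamma+(f-1+\nu np_1)n, & \dot\Theta&=h-r\Theta+\nu\alpha^2p_2,\\
\dot p_1&=-(f-1+nf_n+\nu np_1)p_1-h'p_2,\quad & \dot p_2&=-nf_\Theta p_1+rp_2,
\end{aligned} \tag{5}
$$

with $n(0)=\Theta(0)=0$ and $(p_1,p_2)(t)=(0,1)$. Subscripts on $f$ denote partial derivatives. Define

$$
k_t(s)=(np_1,\alpha p_2),\qquad G_t^2=\int_0^t|k_t|^2ds,\qquad v(t)=G_t^2\big|_{\nu=0}>0. \tag{6}
$$

At $\nu=0$, Eq. (5) consists of Eq. (1) and its linear adjoint. The implicit function theorem, applied to the unknown $p(0)$, gives a smooth solution for small $\nu$. Moreover, $\partial_\nu\Theta(t)=v(t)$ at $\nu=0$. Near a threshold point, the condition $\Theta(t)=1$ therefore fixes $\nu$ smoothly in $(t,\ell)$. The *barrier profile* is

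$$
\beta(t)=\nu G_t=[1-\Theta_0(t)]\big[v(t)^{-1/2}+O(1-\Theta_0(t))\big], \tag{7}
$$

where the last factor is smooth. It is a time-resolved version of the Hasofer–Lind reliability index [15].

Introduce the path $u_t$ and the linear functional $L_t$ by

$$
u_t(s)=G_t^{-1}\int_0^{\min(s,t)}k_t,\qquad L_t(\omega)=G_t^{-1}\int_0^tk_t\cdot d\omega .
$$

Then $L_t(u_t)=1$, and $L_t(W)$ is standard normal. The driving path $\beta(t)u_t$ produces $\Theta(t)=1$. By the adjoint equations, the derivative of $\Theta(t;\cdot,0)$ at this path is $G_tL_t$. Taylor's theorem gives

$$
\Theta(t;\omega,\iota)-1=G_t[L_t(\omega)-\beta(t)]+O\big(\|\omega-\beta(t)u_t\|^2+|\iota|\big). \tag{8}
$$

Let $t_*$ minimize $\beta$ among times $t\le s_c$ near $t_0$. Put

$$
\beta_*=\beta(t_*),\qquad \mu=-\beta'(t_*)\ge0,\qquad \rho=\alpha/G_{t_*},\qquad u_*=u_{t_*}.
$$

The slope $\mu$ vanishes unless $t_*=s_c$. Near a type I point, $\mu$ is bounded away from zero, and we set $K=0$. Near a type II point, $K=\beta''(t_*)$ is positive and bounded away from zero.

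The kernel $k_t(s)$ is smooth for $s\le t$, and $k_t(t)=(0,\alpha)$. With $d=t-t_*$, it follows that

$$
\begin{aligned}
&L_t(\omega)-L_{t_*}(\omega)=\rho[\omega_2(t)-\omega_2(t_*)]+O(|d|\,\|\omega\|),\\
&L_t(u_*)=1-\tfrac12\rho^2|d|+O(d^2),\qquad \|u_t-u_*\|=O(|d|).
\end{aligned} \tag{9}
$$

The first relation is an integration by parts. The second uses $2-2L_t(u_*)=\int|\dot u_t-\dot u_*|^2=\rho^2|d|+O(d^2)$.

## 4. Asymptotic method and observables

### 4.1. Burnout law

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and let $\bar\Phi=1-\Phi$. Put $z=\beta_*/\sigma$ and $\lambda=\varphi(z)/\bar\Phi(z)$. Near a type II point, define

$$
s_A=\Big(\frac{\sigma\rho}{K}\Big)^{2/3},\qquad a=\lambda\rho\sqrt{s_A},\qquad y=\frac{s_c-t_*-\mu/K}{s_A}. \tag{10}
$$

The variable $a$ measures depth below threshold. The variable $y$ locates the end of the window relative to the peak. With $y_-=\min(y,0)$, define

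$$
\mathcal G(m)=\tfrac12e^{m^3/6}g(m),\qquad g(m)=\frac{2^{1/3}}{2\pi}\int_{-\infty}^{\infty}\frac{e^{-i2^{-1/3}mu}}{\operatorname{Ai}(iu)}\,du, \tag{11}
$$

$$
\mathcal M(a,y)=a\,e^{ay_-^2/2}\int_{-\infty}^{y}e^{-ax^2/2}\,\mathcal G(a/2-x)\,dx. \tag{12}
$$

**Theorem.** *Fix a regular threshold point and $A>0$. The following estimates hold uniformly for $(\ell,s_c)$ in a neighborhood of this point, for sufficiently small $\sigma$, and for $z\ge-A$. For type I,*

$$
P_{\rm SEB}=\bar\Phi(z)\,\big[1+O(\sigma+|\beta_*|)\big]. \tag{13}
$$

*For type II,*

$$
\boxed{P_{\rm SEB}=\bar\Phi(z)\,\mathcal M(a,y)\,\Big[1+O\big(\sqrt{\sigma+|\beta_*|}\big)\Big].} \tag{14}
$$

*Moreover,*

$$
\mathcal M(a,\infty)=\frac{e^{a^3/24}}{2\pi}\int_{-\infty}^{\infty}\frac{e^{-i2^{-1/3}au}}{\operatorname{Ai}(iu)^2}\,du. \tag{15}
$$

No upper bound on $z$ is imposed. For large $A$, the excluded range $z<-A$ corresponds to nearly certain burnout. The rest of this section proves the theorem. Constants $c,C>0$ are independent of $\sigma$, $\ell$ and $s_c$.

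### 4.2. Reduction to one Gaussian coordinate

Put $\varepsilon=\sigma\lambda$. For $z\ge-A$, one has $\lambda\ge c$ and $|\lambda-z|\le C$, so $\varepsilon$ is comparable to $\sigma+|\beta_*|$. Since $-1<(\ln\bar\Phi)''<0$,

$$
e^{\lambda x-x^2/2}\le\frac{\bar\Phi(z-x)}{\bar\Phi(z)}\le e^{\lambda x},\qquad x\in\mathbb R. \tag{16}
$$

Let $Z=L_{t_*}(W)$ and $X=Z-z$. For an independent standard normal variable $Z'$, set $W'=W+(Z'-Z)u_*$. This is a Wiener process independent of $Z$, with $L_{t_*}(W')=Z'$. Put $N=1+\|W'\|$ and $B(d)=W_2'(t_*+d)-W_2'(t_*)$. Extend $B$ to a two-sided Brownian motion on the whole line, and define

$$
\psi(d)=\frac\lambda\sigma\Big(\mu|d|+\frac{Kd^2}{2}\Big),\qquad V(d)=\rho B(d)-\frac{\lambda\rho^2|d|}{2}-\frac{\psi(d)}{\lambda},\qquad \mathcal P=\mathbb E\sup_{d\le s_c-t_*}e^{\lambda V(d)}. \tag{17}
$$

Let $D>0$ solve $\psi(D)=1$, and put $\chi=\varepsilon+\lambda D$. Then $\chi\le C\varepsilon$ for type I and $\chi\le C\sqrt\varepsilon$ for type II. The first goal is

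$$
P_{\rm SEB}=\bar\Phi(z)\,\mathcal P\,[1+O(\chi)]. \tag{18}
$$

**Localization.** Take a small $\delta_1$ and then a sufficiently small $\delta_2$. Define

$$
I=\{d:|d|\le\delta_1,\ d\le s_c-t_*\},\qquad \Omega'=\{\sigma N\le\delta_2\},\qquad \Omega=\Omega'\cap\{\sigma|Z|\le\delta_2\}.
$$

On $\Omega$ one has $\|\sigma W\|\le C\delta_2$. Because the deterministic maximum is unique, burnout can then occur only in $t_*+I$. The negative lower bound imposed on $\Theta$ in Ref. [6] is not reached on $\Omega$, so it has no effect on the result.

Gaussian tail bounds give $\mathbb P(\Omega^c)\le Ce^{-c/\sigma^2}$ and $\bar\Phi(z)\ge ce^{-\beta_*^2/\sigma^2}$. We shrink the parameter neighborhood until $|\beta_*|\le\delta_2$ and $\mathbb P(\Omega^c)\le C\sigma\bar\Phi(z)$.

**Local expansion.** Let $t=t_*+d$ with $d\in I$. Equation (9) and Taylor expansion of $\beta$ give

$$
\begin{aligned}
L_t(W)&=z+X+\rho B(d)-\tfrac12\lambda\rho^2|d|+O(|d|N+\lambda d^2+|d||X|),\\
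\beta(t)/\sigma&=z+[1+O(|d|)]\,\psi(d)/\lambda,\\
\|\sigma W-\beta(t)u_t\|&\le C\big[\sigma N+\sigma|X|+\beta(t)-\beta_*+|\beta_*||d|\big].
\end{aligned}
$$

Also, $[\beta(t)-\beta_*]^2/\sigma\le C|d|\psi/\lambda$ and $\beta_*^2d^2/\sigma\le C\lambda d^2$. Substitution in Eq. (8) gives, on $\Omega$,

$$
\Big|\frac{\Theta(t)-1}{\sigma G_t}-X-V(d)\Big|\le C_0\big[(|d|+\sigma|X|)|X|+R(d)\big], \tag{19}
$$

where $R(d)=\sigma N^2+|d|N+\lambda d^2+|d|\psi(d)/\lambda$.

**Two-sided comparison.** Set $Y_\pm=\max_I(V\pm C_1R)$. Suppose that $\delta_1$ and $\delta_2$ are small compared with $1/C_1$. The negative terms in $V$ then absorb the last two terms of $C_1R$, while the value at $d=0$ gives a lower bound. Hence $|Y_\pm|\le C_2N$ on $\Omega'$, with $C_2$ independent of $C_1$. Choose $C_1=C_0(1+C_2+C_2^2)$.

The functions $x\pm C_0(|d|+\sigma|x|)|x|$ increase for $\sigma|x|\le(2+C_2)\delta_2$. This range contains $X$ and $-Y_\pm$. At $X=-Y_\pm$, the right side of Eq. (19) is at most $C_1R(d)$. Therefore, on $\Omega$,

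$$
X\ge-Y_-\ \Longrightarrow\ \tau\le s_c\ \Longrightarrow\ X\ge-Y_+ .
$$

The variables $Y_\pm$ depend only on $W'$. Integration over $Z$ and Eq. (16) yield

$$
\mathbb E\big[e^{\lambda Y_--Y_-^2/2};\Omega'\big]-C\sigma\le\frac{P_{\rm SEB}}{\bar\Phi(z)}\le\mathbb E\big[e^{\lambda Y_+};\Omega'\big]+C\sigma. \tag{20}
$$

### 4.3. Control of the remainder

The expectations in Eq. (20) can be large and dominated by rare paths. Their errors must therefore be estimated relative to $\mathcal P$. Put $Y=\max_IV$ and

$$
\Pi(d)=\varepsilon N^4+\lambda|d|N+\lambda^2d^2+|d|\psi(d)+B(d)^2,\qquad \mathcal E=\mathbb E\sup_I\Pi\,e^{\lambda V+C_1\lambda R}. \tag{21}
$$

Since $\lambda R\le\Pi$, the upper expectation in Eq. (20) is at most $\mathbb Ee^{\lambda Y}+C\mathcal E$.

For the lower expectation, let $\hat d$ maximize $V$ on $I$. Then

$$
Y_-\ge Y-C_1R(\hat d),\qquad -C_1\sigma N^2\le Y_-\le\rho|B(\hat d)|.
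$$

Thus $Y_-^2\le C\Pi(\hat d)$. The indicator of the complement of $\Omega'$ is also at most $C\Pi(\hat d)$. The inequality $e^{-x}\ge1-x$ now bounds the lower expectation from below by $\mathbb Ee^{\lambda Y}-C\mathcal E$.

**Block estimate.** Starting at $d=0$, divide the line into blocks of length $l=\min(D,\lambda^{-2})$. Let $d_j$ be the endpoint of block $j$ nearest zero, and put $x_j=1+|d_j|/D$. On this block, change measure with the density

$$
\exp\big[\lambda\rho B(d_j)-\lambda^2\rho^2|d_j|/2\big].
$$

By the Cameron–Martin formula, this shifts $W'$ by a path of norm $\lambda\rho|d_j|$. Increments within the block are unchanged. After the shift, three bounds hold on the part of the block lying in $I$.

1. The remaining factor of $e^{\lambda V(d)}$ is at most $e^{-\psi(d)}\sup e^{\lambda\rho[B(d)-B(d_j)]}$. This supremum has bounded moments, since $\lambda^2l\le1$.

2. Use $\lambda^2d^2\le C\varepsilon\psi$ and $\lambda|d|N\le\sqrt\varepsilon N^2+\lambda^2d^2/\sqrt\varepsilon$. The shifted value of $C_1\lambda R$ is then at most
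$$
C\sqrt\varepsilon N^2+C(\sqrt\varepsilon+\delta_1)\psi\le C\sqrt\varepsilon N^2+\psi/2 .
$$
For small $\varepsilon$, Fernique's theorem bounds the fourth moment of $e^{C\sqrt\varepsilon N^2}$.

3. On the block, $\lambda|d|\le\chi x_j$, $|d|\le C\chi x_j$ and $\psi\le x_j^2$. The supremum of the shifted $\Pi$ therefore has $L^4$ norm at most $C\chi x_j^4$.

Convexity gives $\psi(d_j)\ge x_j-2$. Hölder's inequality then yields

$$
\mathcal E\le C\chi\sum_jx_j^4e^{-x_j/2}\le C\chi D/l .
$$

The first bound also applies to blocks outside $I$. It gives

$$
0\le\mathcal P-\mathbb Ee^{\lambda Y}\le C(D/l)e^{-c\delta_1/D}\le C\chi D/l .
$$

**Lower bound on $\mathcal P$.** The reflection formula for drifted Brownian motion gives $\mathbb P\big(\max_{0\le u\le T}[B(u)-u/2]>x\big)\ge e^{-x}/2$ for $0\le x\le T/2$. Restricting Eq. (17) to $-D\le d\le0$ and taking $T=\lambda^2\rho^2D$ therefore gives

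$$
\mathcal P\ge e^{-1}(1+\lambda^2\rho^2D/4)\ge cD/l .
$$

All errors are thus $O(\chi\mathcal P)$, which proves Eq. (18).

For type I, the maximum of $\lambda V$ is exponential with rate $1+2\mu/(\varepsilon\rho^2)$. Hence $\mathcal P=1+\varepsilon\rho^2/(2\mu)$, and Eq. (13) follows.

### 4.4. Evaluation of the crossover factor

For $\xi\ge0$, define

$$
U(\xi,m)=\mathbb P\big[B(u)<\xi+mu+u^2/2\ \text{ for all }u\ge0\big].
$$

This function is smooth up to $\xi=0$. Locally uniformly in $m$, the function $1-U$ and its derivatives decay faster than any exponential in $\xi$. It satisfies

$$
U_m+mU_\xi+\tfrac12U_{\xi\xi}=0,\qquad U(0,m)=0,\qquad U_\xi(0,m)=2\mathcal G(m). \tag{22}
$$

The first relation is the backward equation. The last is Groeneboom's formula [9; 10, Theorem 3.1(i)], rescaled from the parabola $u^2$ to $u^2/2$.

Dropping the parabola gives $\mathcal G(m)\ge m_+$, where $m_+=\max(m,0)$. Replacing it by $u/2$ on $[0,1]$ and ignoring later times gives $\mathcal G(m)\le m'\Phi(m')+\varphi(m')$, with $m'=m+\frac12$. Thus

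$$
m_+\le\mathcal G(m)\le m_++1. \tag{23}
$$

Now consider

$$
H(y)=\mathbb E\sup_{x\le y}\exp\big[aB(x-x_0)-\tfrac12a^2|x-x_0|-\tfrac12ax^2\big]. \tag{24}
$$

This is a generalized Piterbarg constant [12]. It does not depend on $x_0$: tilting by the exponential of the first two terms, evaluated at another point, moves $x_0$ to that point.

Take $x_0=y_-$ and $d=s_A(x-y_-)$. Brownian scaling shows that $\mathcal P=e^{ay_-^2/2}H(y)$.

Taking $x_0=y$ instead gives

$$
H(y)=e^{-ay^2/2}Q(a/2-y),\qquad Q(m)=\int_0^\infty e^{a\xi}U_\xi\,d\xi=1+a\int_0^\infty e^{a\xi}(1-U)\,d\xi .
$$

Equation (22) and an integration by parts yield $Q'=-a\mathcal G+a(m-a/2)Q$. Consequently,

$$
H'(y)=a\,e^{-ay^2/2}\mathcal G(a/2-y),\qquad H(-\infty)=0 .
$$

This proves $\mathcal P=\mathcal M(a,y)$, and hence Eq. (14).

For Eq. (15), we adapt the two-sided decomposition behind Chernoff's density [10]. Put $U_1=U_\xi(\xi,a/2-x)$, $U_2=U(\xi,a/2+x)$ and

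$$
J(x)=e^{-ax^2/2}\int_0^\infty e^{a\xi}U_1U_2\,d\xi .
$$

Taking $x_0=x$ in Eq. (24) gives $H(\infty)=J(x)+J(-x)$. Since $J\le H$, one has $J(-\infty)=0$, so $H(\infty)=\int J'\,dx$. By Eq. (22), the integrand of $J'$ is a total derivative in $\xi$:

$$
\begin{aligned}
J'(x)&=e^{-ax^2/2}\Big[e^{a\xi}\big\{\tfrac12(U_2\partial_\xi U_1-U_1\partial_\xi U_2)-xU_1U_2\big\}\Big]_{\xi=0}^{\infty}\\
&=\tfrac12e^{a^3/24}\,g(a/2-x)\,g(a/2+x).
\end{aligned}
$$

Therefore $H(\infty)=\frac12e^{a^3/24}(g*g)(a)$. The convolution theorem gives Eq. (15). ∎

## 5. Results

### 5.1. Deterministic threshold and burnout boundary

**Proposition.** *At the baseline parameters, every window $s_c>0$ has exactly one ionization strength $\ell_c$ with $\Lambda=1$. This threshold point is regular, and $\Lambda'=\partial_\ell\Lambda>0$ there.*

*Proof.* Take any $\ell$ with $\Lambda=1$, and omit the subscript on the deterministic solution. All times below lie in the window, so $0\le\Theta\le1$. Put $j=f-1+nf_n$ and $c_T=-nf_\Theta$. Equation (2) gives

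$$
j\ge f-1\ge-0.295,\qquad 0<h'\le0.2592,\qquad nh'/h\le1.0875,\qquad 0\le c_T\le1.01\,h. \tag{25}
$$

The last bound uses $c_T/h=B_fa_\Theta f/[\kappa e(n)^2]$ and the decrease of $x^{-2}\exp(-B_f/x)$ for $x\ge b$.

*No early peak.* Equation (25) implies $d\ln h/ds\ge-0.321$. For $0<s\le2s_0=4$,

$$
r\Theta(s)=r\int_0^se^{-ru}h(n(s-u))\,du\le h(n(s))\,r\int_0^4e^{0.141u}du<0.97\,h(n(s)).
$$

Hence $\dot\Theta>0$ up to time $2s_0$.

*Positive sensitivity.* Consider the linear system

$$
\dot x=jx-c_T\theta+F,\qquad \dot\theta=h'x-r\theta .
$$

The derivative $(n_\ell,\Theta_\ell)$ solves it with $F=\gamma$ and zero initial data. The pair $(\dot n,\dot\Theta)$ solves it with $F=\ell\dot\gamma$ and initial data $(\ell\gamma(0),0)$.

Let $w$ solve $\dot w=h'-(r+j)w+c_Tw^2$ with $w(0)=0$. On $[0,s_0]$, one has $r+j\ge-0.115$ and $\int h\le1+rs_0=1.36$. Therefore

$$
e^{0.115s_0}\int h'\,ds\int c_T\,ds\le1.26\times0.5184\times1.01\times1.36<0.9 .
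$$

Comparison of $we^{-0.115s}$ with a separable Riccati equation excludes blow-up. The homogeneous solution $(\zeta,w\zeta)$ with $\zeta(0)=1$ is thus positive on $(0,s_0]$. For either forced solution,

$$
\frac{d}{ds}(\theta-wx)=(c_Tw-r)(\theta-wx)-wF,\qquad \frac{d}{ds}\frac{\theta}{w\zeta}=-\frac{h'(\theta-wx)}{w^2\zeta}.
$$

It follows that $\frac{d}{ds}(\theta/w\zeta)=k_1(s)\int_0^sk_2F$, with positive functions $k_1,k_2$ independent of $F$. Also, $\theta/w\zeta\to x(0)$ as $s\to0$. In particular, $\Theta_\ell>0$.

Since $\dot\gamma/\gamma$ decreases, the ratio of these derivatives for $\dot\Theta$ and $\Theta_\ell$ decreases. Together with $\ell\gamma(0)>0$, this shows that $\dot\Theta/\Theta_\ell$ has a negative derivative. Equivalently, $\mathcal W=n_\ell\dot\Theta-\dot n\Theta_\ell>0$ on $(0,s_0]$.

For $s\ge s_0$, one has $\dot\gamma\le0$ and

$$
\dot{\mathcal W}=(j-r)\mathcal W+\gamma\dot\Theta-\ell\dot\gamma\,\Theta_\ell .
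$$

Thus $\mathcal W$ stays positive while $\dot\Theta$ and $\Theta_\ell$ are nonnegative. At a first zero of $\Theta_\ell$, positivity of $\mathcal W$ would force $n_\ell>0$ and hence $\dot\Theta_\ell>0$, which is impossible. So $\Theta_\ell$ and $\mathcal W$ remain positive through the first zero $t_1$ of $\dot\Theta$, or to the end of the window. At $t_1$, this gives $\dot n<0$ and $\ddot\Theta=h'\dot n<0$.

*Later peaks are lower.* Write the first rising arc as $n=n_1(\Theta)$. After $t_1$, the trajectory enters the region $n<n_1(\Theta)$, $0<\Theta<\Theta(t_1)$. Since $t_1>2s_0$, the source is then smaller than anywhere on that arc.

A later visit to the arc would have the same $\dot\Theta$ and a smaller $\dot n$, so the flow points inward there. On the top edge, $\dot\Theta<0$. A return to the corner would have $\ddot\Theta$ more negative than at $t_1$. It would therefore arrive with larger $\dot\Theta$ at each nearby temperature, that is, from $n>n_1(\Theta)$. Hence the trajectory stays in the region.

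The threshold point is thus regular, and $\Lambda'=\Theta_\ell(t_0)>0$. Finally, $\Lambda$ is continuous in $\ell$ and vanishes at $\ell=0$. It is unbounded because $\dot n\ge\ell\gamma-n$ and $h\ge\kappa bn$. It crosses one only upward, so it does so exactly once. ∎

### 5.2. Stochastic broadening of the burnout transition

Fix the window and a regular threshold with $\Lambda'>0$. Write $v=v(t_0)$. For $\ell-\ell_c=O(\sigma)$, Eq. (7) gives $z=(1-\Lambda)/(\sigma\sqrt v)+O(\sigma)$. For type II, it also gives $K=|\ddot\Theta_0(t_0)|/\sqrt v+O(\sigma)$, and $a$ is of order $\sigma^{1/3}$.

For an interior peak, $y\ge c\sigma^{-2/3}$. Equation (23) then shows that replacing $y$ by infinity causes an exponentially small error. For a peak at the end of the window, $y=O(\sigma^{1/3})$. Replacing $y$ by zero then changes $\mathcal M$ by $O(\sigma^{2/3})$.

In both cases, Eq. (24) with $x_0=0$ gives $\mathcal M=1+c_*a+O(\sigma^{2/3})$. Here $c_*$ is the expected maximum of $B(x)-x^2/2$ over the line or the half-line. Indeed, the term $a|x|/2$ lowers that maximum by at most $a/2$ times the modulus of its location. The published values are $c_*=0.996193$ for an interior peak and $c_*=0.695529$ for a peak at the end [8,16].

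Since $\lambda\bar\Phi(z)=\varphi(z)$, the theorem becomes

$$
P_{\rm SEB}=\Phi\Big(\frac{\Lambda-1+\Delta}{\sigma\sqrt v}\Big)+O(\sigma^{1/2}),\qquad \Delta=c_*\frac{\sigma_\Theta^{4/3}}{|\ddot\Theta_0(t_0)|^{1/3}}. \tag{26}
$$

For type I, $\Delta=0$ and the error is $O(\sigma)$.

For small $\sigma\|W\|$, Eq. (4) gives $|\max\Theta-\Lambda|\le C\sigma(1+\|W\|)$. Thus a solution $\ell_q$ of $P_{\rm SEB}=q\in(0,1)$ near $\ell_c$ must lie within $O(\sigma)$ of it. Inverting Eq. (26) yields

$$
\ell_q=\ell_c+\frac{\sigma\sqrt v\,\Phi^{-1}(q)-\Delta}{\Lambda'}+O(\sigma^{3/2}),\qquad
\Delta\ell=\ell_{0.9}-\ell_{0.1}=\frac{2\Phi^{-1}(0.9)\sqrt v}{\Lambda'}\,\sigma+O(\sigma^{3/2}). \tag{27}
$$

The coefficient $v=\int_0^{t_0}(n_0^2p_1^2+\alpha^2p_2^2)\,ds$ separates carrier and thermal contributions to the width. The $4/3$-power shift depends only on the thermal noise amplitude. It moves all quantiles equally and cancels from $\Delta\ell$.

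### 5.3. Noise-induced subthreshold runaway

For an interior peak, $a$ becomes of order one when $1-\Lambda$ is of order $\sigma^{2/3}$. At this depth, the burnout probability is already of order $\exp[-O(\sigma^{-2/3})]$, and Eq. (15) gives an order-one correction to the Gaussian tail.

For large $a$, Eqs. (12) and (23) give $\mathcal M(a,\infty)=\sqrt{\pi/2}\,a^{3/2}[1+O(1/a)]$. Hence, for small $\beta_*\ge\sigma^{2/3}$,

$$
P_{\rm SEB}=\frac{\rho^2}{2}\sqrt{\frac{\beta_*}{K}}\;e^{-\beta_*^2/2\sigma^2}\Big[1+O\Big(\sqrt{\beta_*}+\frac{\sigma^{2/3}}{\beta_*}\Big)\Big]. \tag{28}
$$

This exceeds $\bar\Phi(z)$ by a factor of order $\beta_*^{3/2}/\sigma$. The enhancement reflects the many opportunities for thermal noise to cross near a flat peak. At a type I point, Eq. (13) shows that there is no such enhancement.

For every fixed $\ell$ slightly below $\ell_c$, both types satisfy $-2\sigma^2\ln P_{\rm SEB}\to\beta_*^2$. The nonlinear barrier $\beta_*$ must be retained in the exponent. Its linear approximation causes an error $O(\beta_*^3/\sigma^2)$ there, which already matters at the crossover.

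### 5.4. First-passage-time statistics

The distribution function $\mathbb P(\tau\le t)$ is the burnout probability for the window $t$. Consider an interior peak, and let $\sigma\to0$ and $\ell\to\ell_c$. The quantities $z$, $a$ and $t_*$ below refer to the full window. The theorem applies to windows near $t_*$, because $(\ell_c,t_0)$ is itself a regular threshold point.

**Transition band.** Suppose that $z\to z_0$. For $t=t_*-x\sqrt\sigma$ with $x\ge0$, one has $\beta(t)/\sigma\to z_0+Kx^2/2$ and $\mathcal M\to1$. Therefore

$$
\mathbb P\big(t_*-\tau\ge x\sqrt\sigma\,\big|\,\tau\le s_c\big)\to\frac{\bar\Phi(z_0+Kx^2/2)}{\bar\Phi(z_0)}. \tag{29}
$$

Failure precedes the peak by a time of order $\sqrt\sigma$.

**Crossover.** Suppose that $a$ tends to a positive limit, and take $t=t_*+s_Ax$. For $x<0$, Eq. (16) gives $\bar\Phi(\beta(t)/\sigma)/\bar\Phi(z)=e^{-ax^2/2+o(1)}$. This cancels the exponential prefactor in Eq. (12). For either sign of $x$, the conditional distribution function therefore tends to $H(x)/H(\infty)$. The limiting density of $(\tau-t_*)/s_A$ is

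$$
\frac{a\,e^{-ax^2/2}\,\mathcal G(a/2-x)}{\mathcal M(a,\infty)}. \tag{30}
$$

**Rare failure.** Suppose that $a\to\infty$. The same calculation applies with $x$ of order $a^{-1/2}$, where Eq. (23) makes $\mathcal G$ asymptotically constant. Conditional on burnout, $(\tau-t_*)\sqrt{K\beta_*}/\sigma$ converges to a standard normal variable.

Near a type I point with $z\to z_0$, Eq. (13) instead gives the limit $\bar\Phi(z_0+\mu x)/\bar\Phi(z_0)$ for the conditional probability that $s_c-\tau\ge x\sigma$.

### 5.5. Feedback–relaxation phase diagram

The proof of the theorem uses only smooth dependence on $\ell$. It applies equally when $A_f$ or $r$ is varied. At a regular, transversally crossed point of the deterministic boundary, the contour $P_{\rm SEB}=q$ satisfies

$$
\Lambda=1+\sigma\sqrt v\,\Phi^{-1}(q)-\Delta+O(\sigma^{3/2}). \tag{31}
$$

Reference [6] observed that the deterministic boundary lies near the contour $q=1/2$. Equation (31) gives a weak-noise explanation and determines the discrepancy. For type II, the median contour lies on the recoverable side, at a distance of order $\sigma^{1/3}$ times the band width.

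## 6. Discussion

### 6.1. Connection to SEB in SiC power MOSFETs

Since $\ell$ is proportional to linear energy transfer [6], Eq. (27) predicts the dispersion of the critical value in this model. Its coefficients require one deterministic trajectory and one adjoint solution. Equation (28) shows that extrapolating a Gaussian fit of the band can be unsafe, even if the exponent is corrected.

### 6.2. Difference from earlier asymptotic results

The mechanism and constants of the $4/3$-power shift are due to Refs. [7,8,16], and the function $g$ is due to Ref. [9]. The limit in Eq. (28) has the Pickands form known for Gaussian processes [11]. Reference [12] expresses Gaussian crossover probabilities and conditional passage times through expectations such as Eq. (24). A Fourier transform of $\operatorname{Ai}^{-2}$ also occurs in Burgers shock statistics [17].

The contribution here is the relative error estimate for a nonlinear diffusion, uniform in both depth and window. It is combined with the explicit factor in Eqs. (12) and (15), and with a proof of the hypotheses for the SEB model.

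### 6.3. Model limitations and possible extensions

The results are asymptotic, and the error constants have not been evaluated. No accuracy claim is made at the particular noise levels simulated in Ref. [6], and no new simulations are reported.

At a fixed distance below threshold, the theorem gives the exact exponent and the power of $\sigma$ in the prefactor. The remaining constant is determined only within a factor $1+O(\sqrt{\beta_*})$. Its exact value would require a fluctuation determinant of the kind used in Ref. [13].

Regularity is proved at the baseline parameters and is a hypothesis elsewhere. Device predictions also remain subject to calibration of the reduced model.

## 7. Conclusion

The probabilistic burnout threshold of the reduced SEB model obeys an explicit weak-noise law. A barrier profile sets its Gaussian factor, and an Airy function accounts for thermal crossings near the temperature peak. The law holds with a controlled relative error from the transition band to exponentially rare failure. It determines the band width, the median shift, the failure-time distribution and the probability contours without trajectory sampling.
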